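\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\R}{\mathbb R}
\newcommand{\AY}{\lambda_{AY}}
\newcommand{\jx}{\langle\xi\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Uniqueness and sharp blow-up analysis]{Uniqueness and sharp blow-up analysis for nodal radial solutions of Moser--Trudinger critical equations in the disc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe all radial solutions with $k$ interior zeros of
\[
-\Delta u=\la ue^{u^2+|u|^{1+\e}}\ \text{ in }B,\qquad u=0\ \text{ on }\partial B,
\]
as $\e\searrow0$, with no assumption on their energy. For $\la$ below the Adimurthi--Yadava threshold $\AY$ there is exactly one such solution up to sign, and this threshold is optimal. The tower of $k$ bubbles over the positive solution of the limit problem exists precisely for $\la<\la_*$, where $\la_*>\AY$ is the parameter for which that solution has maximum $1/2$. The tower is unique and nondegenerate, its Morse index is $3k+1$, and we find the exact size of its peaks. We also prove that the positive solution of the limit problem is unique and nondegenerate for every $\la$ for which it exists.
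\vskip0.2cm
\noindent{\bf Keywords:} Nodal radial solutions, Moser--Trudinger inequality, uniqueness.

\noindent{\bf AMS Subject Classifications:} 35A02, 35B32, 35B44, 35J61.
\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the radial solutions of
\begin{equation}\label{P}
\begin{cases}
-\Delta u=\la f_\e(u)&\text{ in }B,\\
u=0&\text{ on }\partial B,
\end{cases}
\qquad f_\e(s)=se^{s^2+|s|^{1+\e}},
\end{equation}
where $B$ is the unit disc of $\R^2$, $\la>0$, and $\e\ge0$ is small. The growth of $f_\e$ is critical for the Moser--Trudinger inequality \cite{M}. We write $S_k(\la,\e)$ for the set of radial solutions with $u(0)>0$ and exactly $k$ zeros in $0<r<1$, and $\la_1<\la_2<\cdots$ for the radial Dirichlet eigenvalues of $-\Delta$. The energy is
\[
I_\e(u)=\frac12\int_B|\nabla u|^2-\la\int_BF_\e(u),\qquad F_\e(s)=\int_0^sf_\e .
\]

Positive solutions exist for $\la\in(0,\la_1)$ by \cite{A}, and they are radial by \cite{GNN}. For {\em nodal} solutions the exponent $1$ is a borderline. Adimurthi and Yadava proved that $S_k(\la,\e)$ contains an element of least energy if $0<\e<1$ and $\la<\la_1$ \cite{AY1}, whereas
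\[
\AY:=\inf\{\la>0:\ S_k(\la,0)\ne\emptyset\text{ for some }k\ge1\}
\]
is positive \cite{AY2}. The following is known about the limit $\e\searrow0$.

\begin{theorem}[See \cite{GN} and \cite{N}]\label{known}
Let $k\ge1$.

$i)$ (Grossi--Naimen) If $\la<\min\{\AY,\la_1\}$, the least energy elements of $S_k(\la,\e)$ develop $k$ Liouville bubbles at the origin. Away from the origin they converge, along subsequences, to $(-1)^k$ times a least energy positive solution of \eqref{P} with $\e=0$.

$ii)$ (Naimen) For any $\la>0$, sequences in $S_k(\la,\e)$ with bounded Dirichlet energy satisfy the conclusion of Theorem \ref{global} $i)$ below. When there are $k$ bubbles and the limit is $(-1)^kU$, the maximum $\mu_i$ of $|u|$ on the $i$-th nodal set satisfies $\mu_i^{\e^{k-i+1}}\to2U(0)$ for $i\le k$.
\end{theorem}

Some sequences with several bubbles and a sign-changing limit are also constructed in \cite{N}. In general domains, Grossi, Mancini, Naimen and Pistoia \cite{GMNP} glued one bubble to a positive solution, assuming that it is nondegenerate and larger than $1/2$ at the concentration point. They conjectured that this is impossible when that value is at most $1/2$. Theorem \ref{known} $ii)$ confirms the conjecture for radial solutions of bounded energy when the value is strictly less than $1/2$.

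These works leave uniqueness open, even for positive solutions. To our knowledge, uniqueness for \eqref{P} was available only for large positive solutions \cite{AKG}; see the comment in \cite[Section 1.2]{N}. For other exponential nonlinearities we refer to \cite{A2,Ta,Tar}, and to \cite{CLXZ} for $ue^{u^2}$. Our first result settles the question for the limit problem.

\begin{theorem}[Limit problem]\label{limit}
For every $\la\in(0,\la_1)$, problem \eqref{P} with $\e=0$ has exactly one positive solution $u_\la$, and it is nondegenerate. The map $\la\mapsto u_\la(0)$ is a decreasing bijection from $(0,\la_1)$ onto $(0,\infty)$. If $\la_*$ is defined by $u_{\la_*}(0)=1/2$, then
\[
0<\AY<\la_*<\la_1 .
\]
\end{theorem}

The two thresholds play different roles. The first one governs uniqueness.

\begin{theorem}[Uniqueness]\label{unique}
$i)$ For every $\Lambda\in(0,\AY)$ there is $\e_0>0$ such that $S_k(\la,\e)$ has exactly one element for all $k\ge0$, all $\la\in(0,\Lambda]$ and all $\e\in(0,\e_0)$.

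$ii)$ If $\AY<\la<\la_*$ and $k\ge1$, then $S_k(\la,\e)$ has at least three elements for all small $\e>0$.
\end{theorem}

The second one gives the exact range of the behavior found in \cite{GN}.

\begin{theorem}[Global behavior]\label{global}
Fix $k\ge1$ and $\la>0$.

$i)$ Let $\e_n\searrow0$ and let $u_n\in S_k(\la,\e_n)$ be arbitrary. Along a subsequence there are $N\in\{0,\dots,k\}$ and a function $U$ such that $u_n\to(-1)^NU$ in $C^2_{\rm loc}(\overline B\setminus\{0\})$ and
\[
\int_B|\nabla u_n|^2\to\int_B|\nabla U|^2+4\pi N,\qquad I_{\e_n}(u_n)\to I_0(U)+2\pi N .
\]
Here $U\in S_{k-N}(\la,0)$, except that $U=0$ is possible if $N=0$ and $\la=\la_{k+1}$. If $N\ge1$, then $U(0)\ge1/2$.

$ii)$ The case $N=k$ occurs if and only if $\la<\la_*$. For such $\la$ there is a family $u_\e\in S_k(\la,\e)$, defined for all small $\e>0$, with $u_\e\to(-1)^ku_\la$ in the above sense. Every sequence with $N=k$ satisfies $u_n=u_{\e_n}$ for large $n$.

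$iii)$ For all but countably many $\la$, and for $\e>0$ small depending on $k$ and $\la$,
\[
\#S_k(\la,\e)=\#S_k(\la,0)+\sum_{j=0}^{k-1}\#\big\{U\in S_j(\la,0):\ U(0)>\tfrac12\big\}<\infty .
\]
\end{theorem}

Part $i)$ removes the energy bound from Theorem \ref{known} $ii)$. Part $ii)$ includes nonexistence at $\la=\la_*$, which is the equality case of the conjecture in \cite{GMNP} for radial solutions. We call $u_\e$ the {\em tower}. For $\la<\AY$ it is the only element of $S_k(\la,\e)$, so it is the solution studied in \cite{GN}.

\begin{theorem}[Local behavior]\label{local}
Let $k\ge1$ and $\la<\la_*$. Let $r_1<\dots<r_k$ be the interior zeros of the tower $u_\e$, and let $\mu_i$ be the maximum of $|u_\e|$ on its $i$-th nodal set. Put $b=u_\la(0)$, and let $w\in H^1_0(B)$ solve
\[
-\Delta w-\la f_0'(u_\la)w=\la f_0(u_\la)\,u_\la\log u_\la .
\]
Then, as $\e\searrow0$, we have $\mu_{k+1}\to b$ and
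\begin{equation}\label{peaks}
\mu_k\sim e^{1+w(0)/b}\,(2b)^{1/\e},\qquad \mu_i\sim e\,(2\mu_{i+1})^{1/\e}\quad(1\le i<k).
\end{equation}
For $1\le i\le k$ we have $\log(1/r_i)\sim\frac12\mu_i\mu_{i+1}$ and, if $2\la\mu_if_\e(\mu_i)\delta_i^2=1$,
\begin{equation}\label{profile}
2\mu_i\big(|u_\e(\delta_ix)|-\mu_i\big)\to-2\log\big(1+|x|^2/8\big)\quad\text{in }C^1_{\rm loc}(\R^2\setminus\{0\}).
\end{equation}
For small $\e$, the solution $u_\e$ is nondegenerate in $H_0^1(B)$ and has Morse index $3k+1$.
\end{theorem}

Here $\sim$ means that the ratio tends to $1$. The profile \eqref{profile} is that of \cite{GN,N}, and \eqref{peaks} refines the formula in Theorem \ref{known} $ii)$.

\begin{remark}
We do not decide uniqueness at the single value $\la=\AY$. For $\la\ge\AY$ we do not determine which solution has least energy. Theorem \ref{global} $iii)$ reduces the exact count to the problem with $\e=0$, whose nodal solutions we do not count.
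\end{remark}

We use shooting in place of energy estimates. The Emden--Fowler variable and the comparison with the Liouville solution go back to Atkinson and Peletier \cite{AP}. They were used for the first two zeros in \cite{AY2}, and for the derivative of the first zero in \cite{AKG}. Testing the linearized equation against explicit functions is the classical method of \cite{C,K}. We add two ingredients: a test function that works for all amplitudes larger than $2$, and a $C^1$ expansion of the passage through one nodal set, which can be iterated any number of times.

Section \ref{s:shoot} sets up the shooting problem, and Section \ref{s:pos} treats positive solutions for $\e=0$. Section \ref{s:one} studies one nodal set of large amplitude, and Section \ref{s:iter} iterates the result. The theorems are proved in Section \ref{s:proof}, and Appendix \ref{s:app} contains three elementary lemmas.

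From now on $0\le\e\le1/10$. We write $f=f_\e$, $g=\log f$ on $(0,\infty)$, and $\jx=1+|\xi|$.

\section{The shooting problem}\label{s:shoot}
With $|x|=2\la^{-1/2}e^{-t/2}$ and $y(t)=u(x)$, the radial equation becomes
\begin{equation}\label{ode}
y''+e^{-t}f(y)=0 .
\end{equation}
The origin corresponds to $t=+\infty$ and the boundary to $t=\tau_\la:=\log(4/\la)$. Moreover,
\begin{equation}\label{energy}
\int_B|\nabla u|^2=4\pi\int_{\tau_\la}^\infty y'^2\,dt,\qquad \la\int_BF_\e(u)=4\pi\int_{\tau_\la}^\infty e^{-t}F_\e(y)\,dt .
\end{equation}

For $a>0$ and $\sigma\ge0$, put $T_0=a/\sigma\in(0,\infty]$ and let $y=Y(t;a,\sigma,\e)$ solve
\begin{equation}\label{volterra}
y(t)=a-\sigma t-\int_t^{T_0}(s-t)e^{-s}f(y(s))\,ds,\qquad t\le T_0 .
\end{equation}
This is the solution of \eqref{ode} with $y(T_0)=0$ and $y'(T_0)=-\sigma$ if $\sigma>0$, and with $y(\infty)=a$ if $\sigma=0$. Its zeros below $T_0$ form a sequence $T_1>T_2>\cdots$. They are simple, and they are $C^1$ functions of $(a,\sigma,\e)$ up to the boundary (Lemma \ref{A1}). Thus $u\mapsto\ga=u(0)$ identifies
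\begin{equation}\label{ident}
S_k(\la,\e)\quad\text{with}\quad\{\ga>0:\ T_{k+1}(\ga,0,\e)=\tau_\la\}.
\end{equation}
We set $\Theta_j(a)=T_j(a,0,0)$, extended continuously by $\Theta_j(0)=\tau_{\la_j}$.

Let $q=e^{-t}f(y)$, $V=e^{-t}f'(y)$ and $Lv=v''+Vv$. The functions $\phi=\partial_aY$ and $\zeta=\partial_\sigma Y$ satisfy
\begin{equation}\label{lin}
\phi=1-\int_t^{T_0}(s-t)V\phi\,ds,\qquad \zeta=-t-\int_t^{T_0}(s-t)V\zeta\,ds .
\end{equation}
In particular $L\phi=L\zeta=0$, and $\partial_aT_j=-\phi(T_j)/y'(T_j)$. Direct computation gives
\begin{equation}\label{L}
L1=V,\qquad Ly=Vy-q,\qquad Ly'=q,\qquad L(yy')=q\,(y-3y').
\end{equation}

\section{Positive solutions of the limit problem}\label{s:pos}
In this section $\e=0$, $y=Y(\cdot\,;\ga,0,0)$ and $T=\Theta_1(\ga)$.

\begin{proposition}\label{p:pos}
For every $\ga>0$, the function $\phi$ has exactly one zero in $(T,\infty)$, and $\phi(T)<0$. In particular $\Theta_1'(\ga)>0$.
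\end{proposition}

On $(T,\infty)$ we put
\[
p=y'>0,\qquad p_0=p(T),\qquad \kappa=q/p,\qquad K(y)=yg'(y)-1=2y^2+y,
\]
where $g'(y)=2y+1+1/y$. Then $V=qg'$ and $Ly=qK$, so
\begin{equation}\label{wr}
(\phi'y-\phi p)'=-qK\phi .
\end{equation}
If $\phi$ were positive on $(T,\infty)$, integrating \eqref{wr} would give $\phi(T)<0$. Hence $\phi$ always vanishes in $(T,\infty)$. For small $\ga$ it has at most one zero in $[T,\infty)$, by Lemma \ref{A1}. So the proposition holds for small $\ga$, and its conclusion is an open condition.

{\em Assume that the proposition fails, and let $\ga$ be the first value at which it does.} Then $\phi(T)=0$, and $\phi$ has exactly one zero $t_*$ in $(T,\infty)$. The function $\chi=\phi/\phi'(T)$ is positive on $(T,t_*)$ and negative on $(t_*,\infty)$. By \eqref{wr}, $\chi/y$ decreases on $(T,t_*)$, so
\begin{equation}\label{chi}
\chi\le y/p_0\quad\text{on }(T,\infty).
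\end{equation}
For each of the functions $v=1,\,y,\,p,\,yp$, integration by parts gives
\begin{equation}\label{green}
\int_T^\infty\chi\,Lv\,dt=v(T).
\end{equation}
In particular, by \eqref{L},
\begin{equation}\label{mom}
\int_T^\infty\chi q=p_0,\qquad\int_T^\infty\chi qK=0,\qquad\int_T^\infty\chi q\,(y-3p)=0 .
\end{equation}

We also use $x=\ga-y\in(0,\ga)$ as independent variable. As $x\to0$ we have $p\to0$ and $\kappa\to1$. From $q'=q(g'p-1)$ we get
\begin{equation}\label{xeq}
\frac{dp}{dx}=\kappa,\qquad p(1-\kappa)=\int_0^xg'p\,\kappa\,dx,\qquad\frac{d\log\kappa}{dx}=-g'+\frac{1-\kappa}p .
\end{equation}
The first two identities show that, for any constant $G$,
\begin{equation}\label{kap}
\kappa\ge1-\tfrac12Gp\quad\text{at every height $y$ such that $g'\le G$ on $[y,\ga]$.}
\end{equation}

\begin{lemma}\label{l:small}
We have $\ga>2$.
\end{lemma}
\begin{proof}
Suppose that $\ga\le2$. For $s\in[y,\ga]$ we have $g'(s)\le11/s\le11/y$. So \eqref{kap} gives $3\kappa+6p/y\ge1$. Since $dp/dy=-\kappa$, the ratio $\rho=(y-3p)/K$ satisfies
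\[
K^2\frac{d\rho}{dy}=3\kappa K+3p(4y+1)-2y^2>2y^2\Big(3\kappa+\frac{6p}y-1\Big)\ge0 .
\]
Hence $\int\chi qK\,(\rho-\rho(t_*))\,dt<0$. But this integral vanishes by \eqref{mom}.
\end{proof}

From now on we set
\[
G=g'(\ga),\qquad y_1=\frac1{2\ga},\qquad\ell=\ga-y_1,\qquad z=x(y-y_1)=x(\ell-x).
\]
Since $\ga>2$, we have $\frac{11}2\le G\le\frac{11}4\ga$ and $\ell\ge\frac74$.

\begin{lemma}\label{l:point}
For $0\le x\le\ell$ we have $G-g'(y)=2z/y\ge0$ and
\[
p\ge\frac2G\big(1-e^{-Gx/2}\big)\ge\frac2G\big(1-e^{-z}\big),\qquad\kappa\le\frac y\ga\,e^{-z-x/2}.
\]
\end{lemma}
\begin{proof}
The identity is a direct computation, and it makes \eqref{kap} applicable. Then $dp/dx\ge1-Gp/2$, which gives the bound on $p$, since $Gx/2\ge z$. Also $d\log\kappa/dx\le-g'+G/2$. Therefore $\kappa\le e^{Gx/2}f(y)/f(\ga)$, which is the stated bound.
\end{proof}

We now choose the test function $v=y+cp-A$, where
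\[
A=\frac{K'(\ga)}{g''(\ga)}=2\ga+\frac12+\frac{2\ga+\frac12}{2\ga^2-1},\qquad c=AG-K(\ga).
\]
These constants give $Lv/q$ a double zero at $y=\ga$. Indeed, by \eqref{L},
\[
Lv=qh,\qquad h=K(y)+c-Ag'(y)=\frac{2x^2(y-y_c)}y,\qquad y_c=\frac A{2\ga^2}.
\]
The ratio $A/\ga$ decreases in $\ga$, so $2<A/\ga\le18/7$ and $2y_1<y_c\le9/(7\ga)$.

\begin{lemma}\label{l:upper}
We have
\[
p_0(cp_0-A)\le\int_0^\ell\frac{2z^2}y\,\kappa\,dx .
\]
\end{lemma}
\begin{proof}
We first show that $y(t_*)>y_c$. The function $y-3p$ increases with $t$, so
\[
\int_T^\infty\chi q\,\big[(y-3p)-(y-3p)(t_*)\big]\,dt<0 .
\]
By \eqref{mom}, this means that $y-3p>0$ at $t_*$. At the height $y_c$ we have $x\ge1$, and Lemma \ref{l:point} gives $3p\ge\frac{24}{11\ga}(1-e^{-11/4})>y_c$ there. This proves the claim.

Consequently $\chi\ge0$ wherever $h\le0$. Together with \eqref{chi}, this gives $\chi h\le yh_+/p_0$ everywhere. By \eqref{green},
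\[
p_0(cp_0-A)\le\int_T^\infty yh_+q\,dt=\int_0^\ell2x^2(y-y_c)_+\,\kappa\,dx .
\]
Finally, $y(y-y_c)\le y(y-2y_1)\le(y-y_1)^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:pos}]
Let $p_1$ and $\kappa_1$ be the values of $p$ and $\kappa$ at $x=\ell$, and put
\[
D=2c/G=2A-2\ga+2/G .
\]
Then $G\le D\le\frac{10}3\ga$. The second identity in \eqref{xeq}, with $g'=G-2z/y$, gives
\begin{equation}\label{lower}
p_1(cp_1-A)=p_1(D-A-D\kappa_1)+\int_0^\ell\frac{2z}y\,Dp\,\kappa\,dx .
\end{equation}
We estimate the first term on the right. We have
\[
\ga\Big(D-A-\frac12\Big)=\frac{2\ga^2+\ga/2}{2\ga^2-1}+\frac{2\ga}G\ge\Big(1+\frac1{4\ga}+\frac1{2\ga^2}\Big)+\Big(1-\frac1{2\ga}-\frac1{2\ga^2}\Big)\ge\frac{15}8 .
\]
Lemma \ref{l:point} gives $\ga D\kappa_1\le\frac53e^{-7/8}<0.7$ and $p_1\ge\frac2G(1-e^{-77/16})>1.98/G$. Hence
\begin{equation}\label{margin}
\frac\ga2\,p_1(D-A-D\kappa_1)\ge0.99\,\frac{3\ga+7}{6G}.
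\end{equation}
In particular \eqref{lower} is positive. Since $p_0\ge p_1$, it follows that $p_0(cp_0-A)\ge p_1(cp_1-A)$.

We combine this with Lemma \ref{l:upper}, with \eqref{lower} and \eqref{margin}, and with the bounds of Lemma \ref{l:point}, which include $Dp\ge2(1-e^{-z})$. The result is
\begin{equation}\label{final}
0.99\,\frac{3\ga+7}{6(2\ga+1+1/\ga)}\le J:=\int_0^\ell\Psi\big(x(\ell-x)\big)\,e^{-x/2}\,dx ,
\end{equation}
where $\Psi(z)=ze^{-z}(z-2+2e^{-z})_+$. By Lemma \ref{A3}, $\Psi=0$ on $[0,3/2]$, $\Psi<0.17$ everywhere, and $\Psi<0.06$ on $[6,\infty)$.

{\bf Case 1: $\ell\le7$.} Then $2<\ga<7.1$, and the left side of \eqref{final} exceeds $0.3$. The integrand vanishes for $x\le3/14$, so
\[
J\le0.34\,\big(e^{-3/28}-e^{-7/2}\big)<0.296 .
\]

{\bf Case 2: $\ell>7$.} The left side of \eqref{final} exceeds $0.24$. On $[1,\ell-1]$ we have $x(\ell-x)\ge6$, so
\[
J\le0.34\,\big(1-e^{-1/2}+e^{-3}\big)+0.12\,e^{-1/2}<0.224 .
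\]
Both cases contradict \eqref{final}.
\end{proof}

\section{Behavior on a nodal set of large amplitude}\label{s:one}
Let $y=Y(\cdot\,;a,\sigma,\e)$, and define the outgoing data
\[
\hat\sigma=y'(T_1)>0,\qquad\hat a=T_1\hat\sigma .
\]
If $T_1>0$, then $-y=Y(\cdot\,;\hat a,\hat\sigma,\e)$ for $t\le T_1$. All estimates in this section refer to $a\to\infty$. They are uniform for $0\le\sigma\le a^{-6}$ and $0\le\e\le1/10$.

\begin{proposition}\label{p:one}
We have
\begin{gather}
\hat a=\frac{1-\e}2a^\e+\frac{2\log a}a+O(a^{2\e-1}),\qquad\hat\sigma=\frac{1+o(1)}a,\label{C0}\\
\partial_a\hat a=\frac{\e(1-\e)}2a^{\e-1}+O(a^{2\e-2}\log a),\qquad\partial_a\hat\sigma=-\frac{1+o(1)}{a^2},\label{C1}
\end{gather}
and $|\partial_\sigma\hat a|+|\partial_\sigma\hat\sigma|=O(a^4)$. Moreover,
\begin{equation}\label{bump}
\max_{(T_1,T_0)}y=a+O(a^{-4}),\qquad\int_{T_1}^{T_0}y'^2\to1,\qquad\int_{T_1}^{T_0}e^{-t}F_\e(y)\to0 .
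\end{equation}
\end{proposition}

Put $G=g'(a)=2a+(1+\e)a^\e+1/a$ and $\bar t=\log(Gf(a)/2)=O(a^2)$. We use the rescaled quantities
\[
\xi=\bar t-t,\qquad\eta=G(y-a),\qquad W=Gq=2e^\xi\,\frac{f(y)}{f(a)} .
\]
Note that $V=2e^\xi f'(y)/f'(a)$. For $t>T_0$ we extend $y$ by $a-\sigma t$, $\phi$ by $1$, $\zeta$ by $-t$, and $q,V,W$ by $0$. The Liouville solution is
\[
\eta_0=-2\log(1+e^\xi),\qquad W_0=-\eta_0''=2e^{\xi+\eta_0}=\frac{2e^\xi}{(1+e^\xi)^2}.
\]

\begin{lemma}\label{l:core}
For $t\ge T_1$ the following hold.

$i)$ If $\xi\le-\sqrt a$, then $0\le V,W\le2e^\xi$.

$ii)$ If $|\xi|\le\sqrt a$, then $V,W=(1+o(1))W_0$ and $|\eta-\eta_0|/\jx+|(\eta-\eta_0)_\xi|=O(a^{-2})$.

$iii)$ If $\xi\ge\sqrt a$, then $0\le V,W\le e^{-\sqrt a/2}$.

\noindent Moreover $a/3\le T_1\le\bar t-\sqrt a$ and $\hat\sigma=2/G+O(a^{-3})$, and \eqref{C0} and \eqref{bump} hold.
\end{lemma}
\begin{proof}
For $t\ge0$, and as long as $y$ is positive, we have $y\le a-\sigma t\le a$. Since $f(s)/s$ increases, \eqref{volterra} then gives
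\[
y(t)\ge(a-\sigma t)\big(1-e^{-t}f(a)/a\big).
\]
Hence $y>0$ on $[\bar t+\sqrt a,T_0)$, and $y=a+O(a^{-4})$ at $\xi=-\sqrt a$. This proves $i)$ and the formula for the maximum.

The difference $\rho=\eta-\eta_0$ satisfies
\[
\rho(\xi)=-G\sigma(\bar t-\xi)+\int_{-\infty}^\xi(\xi-\xi')(W_0-W)\,d\xi' ,
\]
and $G\sigma\bar t=O(a^{-3})$. Where $|\xi|\le\sqrt a$ and $|\rho|\le1$, Taylor's formula for $g$ gives $W=W_0\exp(\rho+O(a^{-2}\jx^2))$. There we have
\[
|W-W_0|\le CW_0\big(|\rho|+a^{-2}\jx^2\big).
\]
By Lemma \ref{A2}, $|\rho|/\jx+|\rho_\xi|\le Ca^{-2}$ for as long as $|\rho|\le1$, and hence on all of $|\xi|\le\sqrt a$. Since $V=Wg'(y)/G$, this proves $ii)$.

Let $l(t)$ be the tangent line to $y$ at $t'=\bar t-\sqrt a$. By $ii)$, its slope is $2/G+O(a^{-3})$ and $l(\bar t)=a+O(a^{-5/2})$. Therefore
\[
-l(0)=\frac{2\bar t}G-a+O(a^{-1})=\frac{(1-\e)a^{1+\e}+4\log a}G+O(a^{-1}).
\]
In particular $l$ vanishes at a point $t''\ge a/3$. By concavity, $y\le l$ on $[T_1,t']$, so $T_1\ge t''$. The function $l^2+l^{1+\e}-t$ is convex on $[t'',t']$. It is at most $-a/3$ at $t''$, and at most $-\sqrt a$ at $t'$ by $ii)$. Hence $V+W\le Ca^2e^{-\sqrt a}$ on $[T_1,t']$, which gives $iii)$.

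It follows that $y'$ and $ty'-y$ change by $O(a^4e^{-\sqrt a/2})$ between $t'$ and $T_1$. Since $\hat a=(ty'-y)(T_1)$, we obtain the formula for $\hat\sigma$ and \eqref{C0}. Finally,
\[
\int_{T_1}^{T_0}y'^2\,dt=\int\frac yG\,W\,d\xi\to\frac12\int_\R W_0=1,
\]
and $F_\e\le f$ on $(0,\infty)$ gives $\int e^{-t}F_\e(y)\,dt\le G^{-1}\int W\,d\xi\to0$.
\end{proof}

\begin{lemma}\label{l:lin}
Let $\nu=g''(a)/G$ and $v=1+\nu(a-y)-(G+\nu)y'$. For $t\ge T_1$,
\[
|\phi-v|/\jx+|(\phi-v)'|=O(a^{-4}),\qquad|\zeta|/\jx+|\zeta'|=O(a^2).
\]
In particular $\phi\to-\tanh(\xi/2)$ in $C^1$ on bounded intervals of $\xi$.
\end{lemma}
\begin{proof}
By \eqref{L}, $Lv=V(1+\nu(a-y))-W$. For $|\xi|\le\sqrt a$ we have
\[
g'(y)=G\big(1-\nu(a-y)\big)+O\big((a-y)^2/a\big),\qquad\nu=O(1/a),\qquad a-y=O(\jx/a).
\]
Hence, in this range,
\[
Lv=\frac WG\Big(g'(y)\big(1+\nu(a-y)\big)-G\Big)=O\big(a^{-4}\jx^2W_0\big).
\]
Elsewhere $|Lv|\le C(V+W)$. By Lemma \ref{l:core}, the integrals over $t\ge T_1$ satisfy $\int\jx|Lv|=O(a^{-4})$ and $\int\jx^2V=O(1)$.

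Now $(\phi-v)''=-V(\phi-v)-Lv$. At $t=+\infty$, the function $\phi-v$ is asymptotic to $-\nu\sigma t-(G+\nu)\sigma$, an affine function of $\xi$ with coefficients $O(a^{-5})$. Lemma \ref{A2} gives the first estimate. It also gives the second, by \eqref{lin} and $-t=\xi-\bar t$. The last statement follows from Lemma \ref{l:core} $ii)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:one}]
Only the derivatives remain. Since $y''(T_1)=0$,
\[
\partial_a\hat\sigma=\phi'(T_1),\qquad\partial_a\hat a=T_1\phi'(T_1)-\phi(T_1).
\]
The same formulas hold for $\partial_\sigma$ with $\zeta$ in place of $\phi$. At $T_1$, both $t$ and $\jx$ are $O(a^2)$, so the $\sigma$-derivatives are $O(a^4)$.

Next, $v'(T_1)=-\nu\hat\sigma$ and $v(T_1)=1+\nu a-(G+\nu)\hat\sigma$. This gives $\partial_a\hat\sigma$. Using $G\hat\sigma=2+O(a^{-2})$, it also gives
\[
\partial_a\hat a=\frac{G-ag''(a)-\hat a\,g''(a)}G+O(a^{-2}).
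\]
Here $G-ag''(a)=(1-\e^2)a^\e+2/a$, while $\hat a\,g''(a)=(1-\e)a^\e+O(a^{2\e-1}\log a)$ by \eqref{C0}. This proves \eqref{C1}.
\end{proof}

\section{Behavior across consecutive nodal sets}\label{s:iter}
Let $y=Y(\cdot\,;\ga,0,\e)$ and $t_i=T_i(\ga,0,\e)$. Put
\[
a_1=\ga,\qquad\sigma_1=0,\qquad\sigma_{i+1}=|y'(t_i)|,\qquad a_{i+1}=t_i\sigma_{i+1}.
\]
A dot denotes the derivative with respect to $\ga$. Fix a large constant $a_*\ge2$, independent of $\e$. By \eqref{C0} and induction, if $a_1,\dots,a_i\ge a_*$, then $(a_{i+1},\sigma_{i+1})=(\hat a,\hat\sigma)(a_i,\sigma_i)$ and
\begin{equation}\label{rough}
\tfrac13\le a_{i+1}\le a_i^\e,\qquad\sigma_{i+1}\le2/a_i\le a_{i+1}^{-6},\qquad t_i\ge a_i/6 .
\end{equation}
In that case, for all $j\ge1$,
\begin{equation}\label{shift}
(-1)^iy=Y(\cdot\,;a_{i+1},\sigma_{i+1},\e)\ \text{ on }(-\infty,t_i],\qquad t_{i+j}=T_j(a_{i+1},\sigma_{i+1},\e).
\end{equation}

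We say that a sequence $(\e_n,\ga_n)$ with $\e_n\to0$ has {\em type} $(N,b)$ if
\begin{itemize}
\item $a_1,\dots,a_N\ge a_*$ and $a_{N+1}\to b\in[0,\infty)$, and
\item either $N=0$ for all $n$, or $a_N\to\infty$.
\end{itemize}
The integer $N$ may depend on $n$, and $\e_n=0$ is allowed.

\begin{proposition}\label{p:iter}
$i)$ Every sequence with $\e_n\to0$ has a subsequence of some type $(N,b)$. For such a sequence $\sigma_{N+1}\to0$, and $t_{N+j}\to\Theta_j(b)$ for each $j\ge1$. If $N\ge1$, then $b\ge1/2$ and $t_N\to\infty$.

$ii)$ For a sequence of type $(N,b)$ we have $\dot a_i>0$ and $\dot t_i>0$ for $i\le N$. If $b>1/2$, or if $N=0$ and $b>0$, then $\dot a_{N+1}>0$ for large $n$, and
\[
\dot\sigma_{N+1}/\dot a_{N+1}\to0,\qquad\dot t_{N+j}/\dot a_{N+1}\to\Theta_j'(b).
\]

$iii)$ Fix $N\ge0$ and a compact interval $\mathcal K\subset(1/2,\infty)$, or $\mathcal K\subset(0,\infty)$ if $N=0$. For small $\e>0$ there is an interval $\Gamma_\e$ of values of $\ga$ which $a_{N+1}$ maps diffeomorphically onto $\mathcal K$, with the following properties.
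\begin{itemize}
\item A sequence with $\ga_n\in\Gamma_{\e_n}$ and $a_{N+1}\to b$ has type $(N,b)$.
\item If $\e_n>0$ and the type is $(N,b)$ with $b$ interior to $\mathcal K$, then $\ga_n\in\Gamma_{\e_n}$ for large $n$.
\item As a function of $a_{N+1}$, the zero $t_{N+j}$ converges to $\Theta_j$ in $C^1(\mathcal K)$ as $\e\searrow0$.
\end{itemize}
\end{proposition}

The main point is that a cone of tangent vectors is preserved from one nodal set to the next.

\begin{lemma}\label{l:cone}
Suppose that $a_1,\dots,a_i\ge a_*$ and
\begin{equation}\label{cone}
\dot a_i>0,\qquad|\dot\sigma_i|\le a_i^{-7}\dot a_i .
\end{equation}
Then $\dot t_i>0$. Moreover, for each $\delta>0$ there is $R_\delta$, independent of $i$ and $\e$, with the following property. If also $a_i\ge R_\delta$ and $a_{i+1}\ge\frac12+\delta$, then
\[
a_i^\e\ge1+\delta,\qquad\dot a_{i+1}>0,\qquad|\dot\sigma_{i+1}|\le a_i^{-3/4}\dot a_{i+1},
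\]
and \eqref{cone} holds for $i+1$.
\end{lemma}
\begin{proof}
Write $a=a_i$. By Proposition \ref{p:one} and \eqref{cone},
\[
\frac{\dot a_{i+1}}{\dot a_i}=\frac{\e(1-\e)}2a^{\e-1}+O(a^{2\e-2}\log a),\qquad\frac{\dot\sigma_{i+1}}{\dot a_i}=-\frac{1+o(1)}{a^2}.
\]
Since $t_i\ge a/6$ and $a_*$ is large, $\sigma_{i+1}\dot t_i=\dot a_{i+1}-t_i\dot\sigma_{i+1}>0$.

For $R_\delta$ large and $a\ge R_\delta$, \eqref{C0} gives
\begin{equation}\label{Rd}
a_{i+1}\le\tfrac12a^\e+\tfrac12\delta .
\end{equation}
Thus $a_{i+1}\ge\frac12+\delta$ forces $a^\e\ge1+\delta$, that is, $\e\ge\log(1+\delta)/\log a$. Enlarging $R_\delta$, we obtain $\dot a_{i+1}\ge c_\delta\dot a_i/(a\log a)$ with $c_\delta>0$, and then $|\dot\sigma_{i+1}|\le a^{-3/4}\dot a_{i+1}$. Finally, $a_{i+1}^7\le a^{7/10}\le a^{3/4}$.
\end{proof}

We increase $a_*$ so that $a_*\ge R_{1/2}$. Condition \eqref{cone} is trivial for $i=1$. By induction, it holds whenever $a_1,\dots,a_i\ge a_*$.

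\begin{proof}[Proof of Proposition \ref{p:iter}]
$i)$ By \eqref{rough} there is a first index $m=m_n$ with $a_m<a_*$. If, along a subsequence, $m=1$ or $a_{m-1}\to\infty$, take $N=m-1$. Otherwise we may assume that $a_{m-1}$ is bounded, and we take $N=m-2$. Indeed, either $m=2$, or $a_{m-2}^{\e_n}\ge a_{m-1}\ge2$ and so $a_{m-2}\to\infty$. The other statements follow from \eqref{C0}, \eqref{rough}, \eqref{shift} and Lemma \ref{A1}.

$ii)$ Apply Lemma \ref{l:cone} and differentiate \eqref{shift}.

$iii)$ For $N=0$ take $\Gamma_\e=\mathcal K$. Let $N\ge1$ and $\e>0$. We claim that
\[
J_N=\{\ga:\ a_1,\dots,a_N\ge a_*\}
\]
is a half-line which $a_N$ maps increasingly onto $[a_*,\infty)$. This is clear for $N=1$. Suppose it holds for $N$. Then $a_{N+1}<a_*$ at the left end of $J_N$, and $a_{N+1}\to\infty$ at infinity by \eqref{C0}. Also $\dot a_{N+1}>0$ wherever $a_{N+1}\ge1$. So the claim holds for $N+1$.

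Put $\delta=\min\mathcal K-\frac12$ and $R=\max\{R_\delta,a_*\}$, and let
\[
\Gamma_\e=\{\ga\in J_N:\ a_N\ge R,\ a_{N+1}\in\mathcal K\}.
\]
For small $\e$, \eqref{Rd} shows that $a_{N+1}<\min\mathcal K$ at the point where $a_N=R$. Beyond that point, $\dot a_{N+1}>0$ wherever $a_{N+1}\ge\min\mathcal K$. Hence $\Gamma_\e$ is an interval mapped diffeomorphically onto $\mathcal K$. On it $a_N\ge(1+\delta)^{1/\e}$, which gives the first property. The second is clear from the definition, and the third follows from $i)$ and $ii)$.
\end{proof}

The case $b=1/2$ is decided by the logarithmic term in \eqref{C0}.

\begin{lemma}\label{l:half}
For a sequence of type $(N,1/2)$ with $N\ge1$, we have $t_{N+1}>\Theta_1(1/2)$ for large $n$.
\end{lemma}
\begin{proof}
Write $a=a_N\to\infty$ and $\e=\e_n$. By \eqref{C0}, $a^\e\to1$. Using $a^\e\ge1+\e\log a$ in \eqref{C0}, we get
\[
a_{N+1}-\tfrac12\ge\tfrac13\big(\e+a^{-1}\big)\log a
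\]
for large $n$. On the other hand, $\e+\sigma_{N+1}\le2(\e+a^{-1})$. The function $T_1$ is $C^1$, and $\partial_aT_1(1/2,0,0)>0$ by Proposition \ref{p:pos}. Therefore, with constants $c,C>0$,
\[
t_{N+1}-\Theta_1(1/2)\ge(c\log a-C)\big(\e+a^{-1}\big)>0 .\qedhere
\]
\end{proof}

\section{Proof of main theorems}\label{s:proof}
\begin{proof}[Proof of Theorem \ref{limit}]
By \eqref{C0}, a sequence with $\e_n=0$ and $\ga_n\to\infty$ has type $(1,1/2)$. Hence, as $\ga\to\infty$,
\begin{equation}\label{infty}
\Theta_1(\ga)\to\infty,\qquad\Theta_{j+1}(\ga)\to\Theta_j(1/2)\quad(j\ge1).
\end{equation}
By Proposition \ref{p:pos}, $\Theta_1$ is then an increasing diffeomorphism of $(0,\infty)$ onto $(\tau_{\la_1},\infty)$. In view of \eqref{ident}, this gives uniqueness, the monotonicity of $u_\la(0)$, and nondegeneracy among radial functions.

On the angular mode $m\ge1$, the linearized operator has the quadratic form
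\begin{equation}\label{Q}
Q_m(\psi)=\int_{\tau_\la}^\infty\Big(\psi'^2+\frac{m^2}4\psi^2-V\psi^2\Big)dt,\qquad\psi\in H^1_0(\tau_\la,\infty).
\end{equation}
The function $e^{t/2}y'$, a multiple of $u'(r)$, solves the equation of $Q_1$ and decays at infinity. It is positive on $[\tau_\la,\infty)$, so $Q_m\ge Q_1>0$. Thus $u_\la$ is nondegenerate.

Finally, $\tau_{\AY}=\sup\Theta_2$ by \eqref{ident}, and this is finite by \eqref{infty}. Lemma \ref{l:half} gives $\Theta_2(\ga)>\Theta_1(1/2)=\tau_{\la_*}$ for large $\ga$. Hence $0<\AY<\la_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
$i)$ Pass to a subsequence of type $(N,b)$. Since $t_{k+1}=\tau_\la$, while $t_N\to\infty$ if $N\ge1$, we have $N\le k$. So we may take $N$ constant, and then $\Theta_{k+1-N}(b)=\tau_\la$. Let $U$ correspond to $Y(\cdot\,;b,0,0)$, with $U=0$ if $b=0$.

By \eqref{shift} and Lemma \ref{A1}, $u_n\to(-1)^NU$ in $C^2_{\rm loc}(\overline B\setminus\{0\})$, and $u_n$ is bounded outside its first $N$ nodal sets. On that region $\int y'^2=\int e^{-t}yf(y)$ and $\int e^{-t}F_\e(y)$ converge by dominated convergence. By \eqref{bump} and \eqref{energy}, each of the first $N$ nodal sets adds $4\pi$ to the Dirichlet integral and $2\pi$ to the energy.

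$ii)$ If $N=k$, then $U=u_\la$ and $b=u_\la(0)\ge1/2$. Equality would give $t_{k+1}=\tau_\la=\Theta_1(1/2)$, against Lemma \ref{l:half}. So $\la<\la_*$.

Conversely, let $\la<\la_*$ and $b=u_\la(0)>1/2$. Apply Proposition \ref{p:iter} $iii)$ with $N=k$ and a small interval $\mathcal K$ centered at $b$. Since $\Theta_1'>0$, the equation $t_{k+1}=\tau_\la$ has exactly one solution in $\Gamma_\e$ for small $\e$. This defines $u_\e$. Every sequence of solutions of type $(k,b)$ eventually lies in $\Gamma_{\e_n}$, and so coincides with $u_{\e_n}$.

$iii)$ On each nodal interval $f_0$ agrees with an entire function, and the zeros are simple. Hence each $\Theta_j$ is real analytic on $(0,\infty)$ and has at most countably many critical values. We exclude the $\la$ for which $\tau_\la$ is such a critical value, or equals some $\Theta_j(0)$ or $\Theta_j(1/2)$.

By \eqref{infty}, each set $\Theta_j^{-1}(\tau_\la)$ is then finite. So there are finitely many pairs $(N,b)$ with $0\le N\le k$ and $\Theta_{k+1-N}(b)=\tau_\la$, where $b>1/2$ if $N\ge1$. Their number is the right side of the formula. As in $ii)$, each pair produces exactly one solution for small $\e$. These solutions are distinct because their limits are, and by $i)$ there are no others.
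\end{proof}

\begin{proof}[Proof of Theorem \ref{unique}]
$i)$ We claim that there is $\e_0>0$ such that, for all $k\ge0$, $\ga>0$ and $\e\in(0,\e_0)$,
\begin{equation}\label{claim}
t_{k+1}\ge\tau_\Lambda\quad\Longrightarrow\quad\dot t_{k+1}>0 .
\end{equation}
Otherwise there is a sequence of counterexamples $(k,\e,\ga)$ with $\e\to0$, which we may take of type $(N,b)$. Along a subsequence one of three cases occurs.
\begin{itemize}
\item If $k<N$, then $\dot t_{k+1}>0$ by Proposition \ref{p:iter} $ii)$.
\item If $k>N$, then $\tau_\Lambda\le t_{N+2}\to\Theta_2(b)\le\tau_{\AY}$, although $\Lambda<\AY$.
\item If $k=N$, then $\Theta_1(b)\ge\tau_\Lambda>\Theta_1(1/2)$, so $b>1/2$. Propositions \ref{p:iter} $ii)$ and \ref{p:pos} give $\dot t_{k+1}>0$ for large $n$.
\end{itemize}
Each case is contradictory, so \eqref{claim} holds.

Now fix $\e\in(0,\e_0)$. As $\ga\to0$ we have $t_{k+1}\to\tau_{\la_{k+1}}<\tau_\Lambda$. As $\ga\to\infty$ we have $t_{k+1}\to\infty$, by \eqref{C0} and \eqref{rough}. By \eqref{claim}, $t_{k+1}$ takes each value in $[\tau_\Lambda,\infty)$ exactly once.

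$ii)$ Since $\la>\AY$, there is $b_2$ with $\Theta_2(b_2)>\tau_\la$. For $b\le1/2$ we have $\Theta_2(b)<\Theta_1(b)\le\tau_{\la_*}<\tau_\la$. Together with \eqref{infty}, this yields numbers $1/2<b_1<b_2<b_3$ with $\Theta_2(b_1)<\tau_\la$ and $\Theta_2(b_3)<\tau_\la$. Proposition \ref{p:iter} $iii)$, with $N=k-1$ and $\mathcal K=[b_1,b_3]$, gives two solutions of $t_{k+1}=\tau_\la$ for which $a_k$ stays bounded. The tower is a third solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
{\bf Step 1: asymptotics.} The tower has type $(k,b)$, so $\mu_{k+1}\to b$. By Lemma \ref{l:cone}, $a_k\ge(1+\delta)^{1/\e}$ for some $\delta>0$. By \eqref{bump}, $\mu_i=a_i+O(a_i^{-4})$ for $i\le k$.

Define $b(\e)$ near $b$ by $T_1(b(\e),0,\e)=\tau_\la$. It is the maximum of a positive solution of \eqref{P}, and differentiating that problem at $\e=0$ gives $b'(0)=w(0)$. Since $\sigma_{k+1}\le2/a_k=o(\e)$, we have $a_{k+1}=b+\e w(0)+o(\e)$. Then \eqref{C0} yields
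\[
\tfrac{1-\e}2a_k^\e=b+\e w(0)+o(\e),\qquad\tfrac{1-\e}2a_i^\e=\mu_{i+1}\big(1+o(\e)\big)\quad(i<k).
\]
Raising these to the power $1/\e$ gives \eqref{peaks}. Next,
\[
2\log(1/r_i)=t_i-\tau_\la\sim a_{i+1}/\sigma_{i+1}\sim\mu_i\mu_{i+1}.
\]
On the $i$-th nodal set, the point $\delta_ix$ corresponds to $e^\xi=(1+o(1))|x|^2/8$. So \eqref{profile} follows from Lemma \ref{l:core} $ii)$.

{\bf Step 2: the radial mode.} By Proposition \ref{p:iter} $ii)$, $\dot a_i>0$ and $\dot t_i>0$ for $i\le k+1$. Put $t_0=\infty$. On $[t_i,t_{i-1}]$ consider
\[
\psi_i=(-1)^{i-1}\dot y/\dot a_i=\phi+(\dot\sigma_i/\dot a_i)\,\zeta ,
\]
where $\phi$ and $\zeta$ refer to the data $(a_i,\sigma_i)$. Since $\dot y(t_i)=-y'(t_i)\dot t_i$, the function $\psi_i$ is negative at $t_i$ and positive at $t_{i-1}$.

Let $i\le k$. By \eqref{cone} and Lemma \ref{l:lin}, $\psi_i\to-\tanh(\xi/2)$ in $C^1_{\rm loc}$. By Lemma \ref{l:core}, there is $M$ such that the integral of $|\xi|V$ over the part $|\xi|\ge M$ of the nodal interval is less than $1$. Two zeros $\xi_1<\xi_2$ of a solution of $L\psi=0$ require both $\int_{\xi_1}^{\xi_2}(\xi-\xi_1)V\ge1$ and $\int_{\xi_1}^{\xi_2}(\xi_2-\xi)V\ge1$. Hence $\psi_i$ has at most one zero in each of the two outer pieces. It has the same sign at both ends of each piece, so it has none there. Thus $\psi_i$ has exactly one zero.

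The same holds for $i=k+1$. Indeed, $\psi_{k+1}$ converges in $C^1_{\rm loc}$ to the function $\phi$ of Proposition \ref{p:pos}, and $V\le Ce^{-t}$ on $[\tau_\la,t_k]$.

So $\dot y$ has $k+1$ zeros in $(\tau_\la,\infty)$, and $\dot y(\tau_\la)\ne0$. By Sturm's oscillation theorem, the radial mode has $k+1$ negative eigenvalues and no kernel.

{\bf Step 3: the angular modes.} The decaying solution $e^{t/2}y'$ of the equation of $Q_1$ has exactly $k$ zeros, one in each annular nodal set, and it does not vanish at $\tau_\la$. So $Q_1$ has $k$ negative eigenvalues and no kernel. The mode $m=1$ has multiplicity two and contributes $2k$ to the index.

Let $m\ge2$. By Lemma \ref{l:core}, $W_0\le1/2$, and the bound $V\le Ce^{-t}$ on $[\tau_\la,t_k]$, we can fix $M>\max\{4,\tau_\la\}$ such that $V\le3/5$ on $[M,\infty)$ for small $\e$. Also $y'\ne0$ on $[\tau_\la,2M]$ for small $\e$, so $Q_1\ge0$ on $H^1_0(\tau_\la,2M)$. Let $\theta$ equal $0$ for $t\le M$ and $\pi/2$ for $t\ge2M$, and be affine in between. Then
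\[
Q_m(\psi)=Q_m(\psi\cos\theta)+Q_m(\psi\sin\theta)-\int\theta'^2\psi^2\ge\Big(\frac25-\frac{\pi^2}{4M^2}\Big)\int\psi^2 .
\]
So these modes are positive definite. Hence $u_\e$ is nondegenerate, with Morse index $(k+1)+2k$.
\end{proof}

\appendix
\section{Some basic facts}\label{s:app}
\begin{lemma}\label{A1}
The solution $Y$ exists for all $t\le T_0$ and has infinitely many zeros, all simple. On $\{a>0,\ \sigma\ge0,\ 0\le\e\le1/10\}$, the functions $Y$, $Y'$ and $T_j$ are $C^1$ in $(a,\sigma,\e)$, locally uniformly in $t$. For $t_-\le0$ we have $|Y|\le a+\sigma|t_-|$ on $[t_-,T_0]$.

If $\sigma=0$ and $a\to0$, then $Y/a$ and $\phi$ converge to $J_0(2e^{-t/2})$ in $C^1([t_-,\infty))$, and $T_j\to\tau_{\la_j}$, uniformly in $\e$. Here $J_0$ is the Bessel function.
\end{lemma}
\begin{proof}
We have $y\le a-\sigma t$ on $(T_1,T_0)$, and $\frac12e^ty'^2+F_\e(y)$ is nondecreasing in $t$. This gives the bound on $Y$ and global existence. Since $f(s)/s\ge1$, Sturm's comparison theorem gives infinitely many zeros. They are simple by uniqueness for the Cauchy problem.

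The function $(s,\e)\mapsto f_\e(s)$ is $C^1$. For $\sigma>0$, differentiating \eqref{volterra} gives \eqref{lin} and an analogous equation for $\partial_\e Y$. No boundary terms appear, because $f(y(T_0))=0$. All the kernels are dominated by $C(1+|s|)e^{-s}$, locally uniformly in the parameters. By Gronwall's inequality and dominated convergence, $Y$, $Y'$ and their derivatives in the parameters extend continuously to $\sigma=0$. The implicit function theorem gives the statement on $T_j$. The limit $a\to0$ follows in the same way from $f_\e'(0)=1$.
\end{proof}

\begin{lemma}\label{A2}
Let $\omega/\jx$ be bounded on $(-\infty,\xi_1]$, and suppose that
\[
\omega(\xi)=\alpha+\beta\xi+\int_{-\infty}^\xi(\xi-\xi')H(\xi')\,d\xi',\qquad|H|\le P|\omega|+Q,\qquad\int\jx^2P\le M .
\]
Then $|\omega|/\jx+|\omega'|\le C(M)\big(|\alpha|+|\beta|+\int\jx Q\big)$.
\end{lemma}
\begin{proof}
Use $|\xi-\xi'|\le\jx\langle\xi'\rangle$ and apply Gronwall's inequality to $|\omega|/\jx$. Then use $\omega'=\beta+\int_{-\infty}^\xi H$.
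\end{proof}

\begin{lemma}\label{A3}
The function $\Psi(z)=ze^{-z}(z-2+2e^{-z})_+$ vanishes on $[0,3/2]$. It is less than $0.17$ on $[0,\infty)$ and less than $0.06$ on $[6,\infty)$.
\end{lemma}
\begin{proof}
The function $n(z)=z-2+2e^{-z}$ is convex, with $n(0)=0$ and $n(3/2)<0$. This gives the first claim. Where $n>0$ we have
\[
nn''\le2(z-1)e^{-z}\le2e^{-2}<(1-2e^{-3/2})^2\le n'^2 ,
\]
so $\log\Psi$ is concave there. Its derivative lies in $(0,0.03)$ at $z=3.2$ and is negative at $z=3.3$. Hence $\Psi\le e^{0.003}\Psi(3.2)<0.168$. For $z\ge6$ we get $\Psi(z)\le\Psi(6)<0.06$.
\end{proof}

\end{document}
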